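\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{\textbf{The final zone of prey-predator invasions and Maxwell's equal-area rule}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ducrot, Giletti and Matano found the speeds at which a prey and its predator spread from compactly supported initial data. They conjectured that, behind the fronts, the solution tends to the coexistence equilibrium whenever this equilibrium is globally stable for the kinetic system. We disprove the conjecture. We also find the condition which replaces it when the predator's kinetics is slow and the equilibrium lies on the uppermost branch of the prey nullcline. Apart from a borderline case, all solutions converge if and only if a Maxwell area condition holds. This is true in every dimension and for every ratio of the diffusivities, and no Lyapunov function is needed. In one dimension, just beyond the threshold, convergence fails for an open set of initial data: a wide gap, almost empty of prey, persists for all time. The results apply to the Rosenzweig--MacArthur model, including the case of equal diffusivities.

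\vspace{0.2in}\noindent\textbf{Key words} Prey-predator systems, wake of invasion, global stability, Maxwell condition, localized patterns.

\vspace{0.1in}\noindent\textbf{2020 Mathematics Subject Classification} 35K57, 35B40, 35B36, 92D25.
\end{abstract}

\section{Introduction}

This paper is about the state that an invasion leaves behind it. We study the prey-predator system
\begin{equation}\label{sys}
\begin{cases}
(\partial_t-d\Delta)u=uF(u,v)\\
(\partial_t-\Delta)v=\e\, v\,g(u)
\end{cases}
\quad\text{for } t>0,\ x\in\R^N,
\end{equation}
where $u$ is the prey, $v$ is the predator, $d>0$, and $\e>0$ compares the demographic rates of the two species. Initial data $(u_0,v_0)$ are called \emph{admissible} if both functions are continuous, compactly supported and not identically zero, with $0\le u_0\le1$ and $v_0\ge0$. Two hypotheses are in force throughout.

\begin{assumption}\label{A1}
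The functions $F:[0,\infty)^2\to\R$ and $g:[0,\infty)\to\R$ are of class $C^2$, and:
\begin{itemize}
\item[$(a)$] $\partial_vF(u,v)<0$ for $u>0$, and $F(u,+\infty)<0$ for $0<u\le1$;
\item[$(b)$] $F(1,0)=0$, $F(\cdot,0)>0$ on $[0,1)$, and $F(\cdot,0)\le F(0,0)$;
\item[$(c)$] $g'>0$ on $(0,\infty)$ and $g(0)<0<g(1)$.
\end{itemize}
\end{assumption}
There is then exactly one equilibrium $(u^*,v^*)$ in $(0,1)\times(0,\infty)$, and it does not depend on $\e$.

\begin{assumption}\label{A2}
One has $\partial_uF(u^*,v^*)<0$, and $F(\cdot,v^*)<0$ on $(u^*,1]$.
\end{assumption}

For a class of systems containing \eqref{sys}, Ducrot, Giletti and Matano~\cite{DGM} proved that the prey spreads with speed $c^*$ and the predator with speed $\min\{c^*,c^{**}\}$, where
\[
c^*=2\sqrt{dF(0,0)},\qquad c^{**}=2\sqrt{\e g(1)}.
\]
Here $\e$ will be small, so that $c^{**}<c^*$. The region swept by both fronts is called the \emph{final zone}. We say that a solution \emph{stabilizes} if
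\begin{equation}\label{stab}
\lim_{t\to\infty}\ \sup_{|x|\le ct}\big(|u(t,x)-u^*|+|v(t,x)-v^*|\big)=0\quad\text{for all }c\in[0,c^{**}).
\end{equation}
It is conjectured in \cite[Section 2.2]{DGM} that solutions converge in the final zone as soon as $(u^*,v^*)$ is globally asymptotically stable for the kinetic system
\begin{equation}\label{ode}
u'=uF(u,v),\qquad v'=\e vg(u).
\end{equation}

The conjecture is proved in \cite{DGM} when $d=1$ and \eqref{ode} has a strictly convex, strict Lyapunov function. Unequal diffusivities were treated in \cite{DGGS,GS} by means of Lyapunov functions of a special form, and the recent work \cite{Jin} on shifting environments uses a Lyapunov function as well. As far as we know, the conjecture has remained open in the absence of such a function.

We show that it is false, and that for small $\e$ the outcome is decided by the sign of
\begin{equation}\label{W}
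W(s)=\int_s^{u^*}\sigma F(\sigma,v^*)\,d\sigma,\qquad 0\le s\le u^*.
\end{equation}
By Assumption \ref{A2}, $W(s)>0$ when $s<u^*$ is close to $u^*$. The \emph{Maxwell condition} is
\begin{equation}\label{M}
W(s)>0\quad\text{for all }s\in[0,u^*).\tag{M}
\end{equation}
These hypotheses have the following ecological meaning.
\begin{itemize}
\item Assumption \ref{A1} describes a prey of KPP type and a specialist predator. Smallness of $\e$ means that the predator is born and dies much more slowly than its prey.
\item Assumption \ref{A2} says that $u^*$ is the largest prey density that can be sustained under the predation pressure $v^*$, and that it is stable under this pressure.
\item When predation saturates, the prey may have a second stable state under the same pressure, for instance extinction. Condition \eqref{M} says that $u^*$ displaces every lower state when the two are put side by side in space.
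\end{itemize}

The main example is the Rosenzweig--MacArthur, or Holling type II, system
\begin{equation}\label{RM}
(\partial_t-d\Delta)u=u(1-u)-\frac{muv}{b+u},\qquad
(\partial_t-\Delta)v=\e v\Big(\frac{mu}{b+u}-a\Big),
\end{equation}
with $0<b<1$ and $0<a<m/(b+1)$. Its kinetics is globally stable when $u^*>(1-b)/2$, see \cite{CHL}. The classical convex Lyapunov function requires $u^*\ge1-b$. This is the range in which convergence is obtained in \cite{DGM}, and in \cite{YWS} for bounded domains. We prove that, for small $\e$, the true threshold is neither of these values, but an explicit number $u_M$ with
\[
\tfrac23(1-b)<u_M<\tfrac34(1-b).
\]

The equal-area rule is classical in the theory of internal layers. Layered steady states of activator-inhibitor systems on bounded intervals were constructed in \cite{Fife,MTH}, and their stability was proved in \cite{NF}, when the activator diffuses slowly. Localized states were studied by formal asymptotics in \cite{KK,MO}, and patterns with equal diffusivities were observed numerically in \cite{VPHS}. The mechanism that sustains the gap in Theorem \ref{T3} below is the one described in these works. The questions answered here concern the Cauchy problem in the whole space, over infinite time, at a fixed value of $d$, and in the presence of invasion fronts.

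\section{Main results}

\subsection{A sharp criterion for convergence}

We first note that the hypothesis of the conjecture holds in our whole class, and that there is no Turing instability.

\begin{proposition}[Kinetic stability]\label{P0}
The equilibrium $(u^*,v^*)$ is linearly stable for \eqref{sys} at every wave number. If $\e$ is small, it attracts every solution of \eqref{ode} with $0<u(0)\le1$ and $v(0)>0$.
\end{proposition}

\begin{theorem}[Convergence]\label{T1}
Let $d>0$ and $N\ge1$, and assume \eqref{M}. There is $\e_0>0$ such that, for $0<\e<\e_0$, every solution of \eqref{sys} with admissible initial data stabilizes.
\end{theorem}

The number $\e_0$ does not depend on the initial data, which may be arbitrarily large.

\begin{theorem}[Failure of convergence]\label{T2}
Let $d>0$ and $N\ge1$. Assume that \eqref{M} fails, and that the largest zero $s_0$ of $W$ in $[0,u^*)$ satisfies $W'(s_0)\ne0$. There are $\e_0,K>0$ and $\alpha\in(0,u^*)$ such that, for each $0<\e<\e_0$, some solution of \eqref{sys} with admissible initial data satisfies
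\[
\min_{|x|\le K}u(t,x)\le\alpha\quad\text{for all }t\ge0.
\]
In particular, this solution does not stabilize.
\end{theorem}

Thus, outside the borderline case $W(s_0)=W'(s_0)=0$, the conjecture holds for small $\e$ if and only if \eqref{M} does. Taking $d=1$, we also see that the Lyapunov function in \cite[Theorem 2.6]{DGM} cannot be replaced by global stability.

\subsection{Failure for an open set of initial data}

The solution in Theorem \ref{T2} is found by shooting, so one might hope that the conjecture survives for generic data. This is not so. Let $(F,g_0)$ satisfy Assumptions \ref{A1} and \ref{A2}, with equilibrium $(u_M,v_M)$, and suppose that this pair lies on the threshold, in the sense that its function $W$ satisfies
\begin{equation}\label{bal}
W(0)=0,\qquad W>0\ \text{ on }(0,u_M),\qquad\text{and}\quad F(0,v_M)<0.
\end{equation}
For small $\delta>0$, let $g$ be obtained from $g_0$ by adding the small constant for which $v^*=v_M+\delta$. This amounts to a slight decrease of the predator's death rate.

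\begin{theorem}[Persistent gap]\label{T3}
In this setting, let $N=1$ and $d>0$. There are $\e_0,C>0$ such that the following holds whenever
\[
0<\e<\e_0,\qquad \e^{8/25}\le\delta\le\e^{3/10}.
\]
Among the admissible data supported in $[-9/\e,9/\e]$, there is a nonempty set, open for the uniform norm, for which the solution satisfies
\[
u(t,x)\le C\e\quad\text{for all }t\ge0\text{ and }|x-X(t)|\le\frac{\delta}{C\sqrt\e},
\]
where $X$ is a function with $|X(t)|\le1+\e^{11/20}t$. Since $\e^{11/20}<c^{**}$, none of these solutions stabilizes.
\end{theorem}

Another open set of data does lead to stabilization (Remark \ref{other}). For these parameters, the final state therefore depends on the initial data in a robust way.

\begin{remark}
Several questions are not settled here. We do not treat $\e$ of order one, nor equilibria that violate Assumption \ref{A2}. In particular, the question raised in \cite{DGM} about kinetics with a limit cycle remains open. Robust failure is proved only for $N=1$ and near the threshold, and the exponents in Theorem \ref{T3} are not claimed to be optimal.
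\end{remark}

\subsection{Outline of the paper}

Since the predator diffuses and reacts slowly, $v$ is almost constant on the scales on which $u$ evolves. Section \ref{S3} turns this into pointwise bounds on $u$ in terms of $v$. In Section \ref{S4} we apply them at the extrema of $v$ and obtain a Liouville theorem for entire solutions in which the prey is abundant. Under \eqref{M}, the prey lying ahead of the predator reinvades the final zone at a speed much larger than $c^{**}$, and Theorem \ref{T1} follows.

Section \ref{S5} shows that the fronts never disturb a small region of low prey density, whatever happens inside that region. In Section \ref{S6} we adjust such a region so that it neither closes nor expands, which proves Theorem \ref{T2}. In Section \ref{S7} we show that the width of a wide gap obeys a stable Volterra equation, up to errors that are uniform in time. This proves Theorem \ref{T3}. Section \ref{S8} deals with \eqref{RM}.

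\section{Preliminary estimates}\label{S3}

We write $f(u,v)=uF(u,v)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, and $B_R$ is the open ball of radius $R$ centred at the origin. Unless otherwise stated, constants and smallness conditions on $\e$ depend only on $F,g,d,N$. All solutions satisfy $0\le u\le1$ and $v\ge0$. A solution is \emph{entire} if it is defined on $\R\times\R^N$.

\begin{proposition}[{\cite[Theorem 2.1 and Corollary 6.2]{DGM}}]\label{PDGM}
Solutions of \eqref{sys} with bounded, uniformly continuous data $0\le u_0\le1$, $v_0\ge0$ are global and bounded. If $c^{**}<c^*$ and the data are admissible, then $u\to1$ uniformly on $\{c't\le|x|\le c''t\}$ as $t\to\infty$, whenever $c^{**}<c'<c''<c^*$. Moreover,
\[
\liminf_{t\to\infty}\ \inf_{|x|\le ct}v(t,x)>0\quad\text{for all }c\in[0,c^{**}).
\]
\end{proposition}

By Assumption \ref{A2} and the implicit function theorem, we can fix $\alpha\in(0,u^*)$, small numbers $\eta_0,\kappa>0$, and a $C^2$ function
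\[
U:J=[v^*-2\eta_0,v^*+2\eta_0]\to(\alpha,1),\qquad U(v^*)=u^*,\quad U'<0,
\]
such that $\partial_uf(\cdot,v^*)\le-\kappa$ on $[\alpha,u^*]$ and
\begin{equation}\label{branch}
f(u,v)=-A(u,v)\,(u-U(v))\quad\text{with }A\ge\kappa\text{ on }[\alpha,1]\times J.
\end{equation}
In particular, $f(\alpha,v)>0$ for $0\le v\le v^*+2\eta_0$.

Adding a small constant to $g$ moves the equilibrium along the curve $u=U(v)$. Sections \ref{S4} and \ref{S5} use this curve only for $|v-v^*|\le\eta_0$, and their constants are uniform with respect to such a change.

\begin{lemma}\label{slow}
Let $\e\le1$ and $\partial_tz-\Delta z=\e h$, with $|z|,|h|\le M$. Suppose either that $z$ is entire, or that $z$ is continuous on $[0,T]\times\R^N$ and $|z(0,x)-z(0,y)|\le M\sqrt\e\,(1+|x-y|)$. Then
\[
|z(t,x)-z(s,y)|\le CM\sqrt\e\,(1+|x-y|+|t-s|).
\]
\end{lemma}

\begin{proof}
We may assume $s\le t\le s+1/\e$. Apply Duhamel's formula from time $s-1/\e$, or from time $0$ if $z$ is not defined at $s-1/\e$. In the variables $(\e t,\sqrt\e x)$, the source contributes the heat potential of a function bounded by $M$, over a time interval of length at most $2$. This is Lipschitz in space and $\frac12$-H\"older in time, with constant $CM$. The same holds for the free term in the first case. In the second case the free term inherits the modulus of $z(0,\cdot)$, with an additional term $CM\sqrt{\e(t-s)}$.
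\end{proof}

Given a point $(t_0,x_0)$ and $L>0$, set $H(t,x)=1+|x-x_0|+|t-t_0|$ and
\[
Q_L(t_0,x_0)=\{(t,x):\ \max\{0,t_0-L\}<t\le t_0,\ |x-x_0|<L\}.
\]

\begin{lemma}\label{damp}
There are $\lambda,C>0$ with the following property. Let $\sigma,M\ge0$. Suppose that $z\le M$ in $Q_L(t_0,x_0)$, and that $\partial_tz-d\Delta z+\kappa z\le\sigma H$ at the points of this cylinder where $z>0$. Then
\[
z(t_0,x_0)\le C\big(\sigma+Me^{-\lambda L}+M_0e^{-\lambda t_0}\big),
\]
where $M_0=\sup_{|x-x_0|<L}z(0,x)^+$ if $t_0<L$, and $M_0=0$ otherwise. If the hypotheses hold on $(-\infty,t_0]\times\R^N$, then $z(t_0,x_0)\le C\sigma$.
\end{lemma}

\begin{proof}
For small $\lambda$, the function $Z=\exp(\lambda(t_0-t)+\lambda\langle x-x_0\rangle)$ satisfies $\partial_tZ-d\Delta Z+\kappa Z\ge\kappa Z/2\ge\kappa\lambda H/2$. Hence $(2\sigma/(\kappa\lambda)+Me^{-\lambda L}+M_0e^{-\lambda t_0})Z$ is a super-solution, and it dominates $z$ on the parabolic boundary. For the last assertion, translate in time and let $L\to\infty$.
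\end{proof}

The next lemma ties the prey to the predator. A pointwise estimate of a similar kind, near the state $(1,0)$, was introduced by Ducrot and Jin~\cite{DJ}.

\begin{lemma}\label{slave}
Let $(u,v)$ solve \eqref{sys}, and let $v_1\in J$ and $\sigma\ge0$.
\begin{itemize}
\item[$(i)$] If $v\ge v_1-\sigma H$ for $t\le t_0$, then $u(t_0,x_0)\le U(v_1)+C(\sigma+e^{-\lambda t_0})$.
\item[$(ii)$] If $u\ge\alpha$ and $v\le\min\{v_1+\sigma H,\,v^*+1\}$ in $Q_L(t_0,x_0)$, then
\[
u(t_0,x_0)\ge U(v_1)-C(\sigma+e^{-\lambda L}+e^{-\lambda t_0}).
\]
\end{itemize}
If the solution is entire and the hypotheses hold everywhere, the exponential terms can be omitted.
\end{lemma}

\begin{proof}
In case $(i)$ we have $f(u,v)\le f(u,v_1)+C(v_1-v)^+\le f(u,v_1)+C\sigma H$. By \eqref{branch}, Lemma \ref{damp} applies to $z=u-U(v_1)$ for every $L$. In case $(ii)$ we have $f(u,v)\ge f(u,v_1)-C\sigma H$, and we take $z=U(v_1)-u$.
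\end{proof}

Finally, we recall a construction of Aronson and Weinberger \cite{AW}.

\begin{lemma}\label{AW}
Let $D,\beta>0$ and $k\in C^1([0,\beta])$ satisfy $k(0)=0$, $k(\beta)>0$, and $\int_s^\beta k>0$ for $0\le s<\beta$. There are $c,b_0,\rho_0>0$ and a continuous nonincreasing function $q$, equal to $\beta$ on $(-\infty,0]$ and to $0$ on $[b_0,\infty)$, such that $q(|x|-R-ct)$ is a generalized sub-solution of $\partial_tz=D\Delta z+k(z)$ for $t\ge0$, whenever $R\ge\rho_0$.
\end{lemma}

\begin{proof}
Solve $Dq''+2cq'+k(q)=0$ with $q(0)=\beta$ and $q'(0)=0$. For $c=0$ we have $Dq'^2/2=\int_q^\beta k$. Thus $q$ reaches $0$ at some $b_0<\infty$, with $q'<0$ on $(0,b_0]$. As $q''(0)<0$, this remains true for small $c>0$. Extend $q$ by constants. In the transition layer, $z=q(|x|-R-ct)$ satisfies
\[
\partial_tz-D\Delta z-k(z)=q'\Big(c-\frac{D(N-1)}{|x|}\Big)\le0
\]
if $R\ge DN/c$. The inner junction is of class $C^1$, and the outer one is a convex corner.
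\end{proof}

\section{Convergence under the Maxwell condition}\label{S4}

The first two lemmas do not use \eqref{M}. Their proofs rely on the following observation. By parabolic estimates, translates of a bounded entire solution have limits that are entire solutions. We may thus suppose that $\sup v$, or $\inf v$, is attained at $(0,0)$. The equation for $v$ then gives
\begin{equation}\label{ext}
u\ge u^*\text{ at a positive maximum of }v,\qquad u\le u^*\text{ at a positive minimum of }v.
\end{equation}

\begin{lemma}\label{upper}
There is $C_1$ such that, for small $\e$, every bounded entire solution satisfies $v\le v^*+C_1\sqrt\e$. Consequently, every bounded solution of the Cauchy problem satisfies $\limsup_{t\to\infty}\sup_xv(t,x)\le v^*+C_1\sqrt\e$.
\end{lemma}

\begin{proof}
Put $v_1=v^*+C_1\sqrt\e$ and suppose that $M=\sup v=v(0,0)>v_1$. Lemma \ref{slow} gives $v\ge M(1-C\sqrt\e H)$. Since $v\ge0$, it follows that $v\ge v_1(1-C\sqrt\e H)$, an inequality in which $M$ no longer appears. By Lemma \ref{slave}$(i)$, $u(0,0)\le U(v_1)+C\sqrt\e$. This is less than $u^*$ if $C_1$ is large, in contradiction with \eqref{ext}. The last assertion follows by taking limits of translates.
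\end{proof}

\begin{lemma}\label{liou}
For small $\e$, the only bounded entire solution with $u\ge\alpha$ and $\inf v>0$ is $(u^*,v^*)$.
\end{lemma}

\begin{proof}
By Lemma \ref{upper} we have $v\le v^*+1$, so Lemma \ref{slow} applies with a fixed $M$. Suppose that $\inf v=v(0,0)<v_1:=v^*-C_2\sqrt\e$. For large $C_2$, Lemma \ref{slave}$(ii)$ gives $u(0,0)\ge U(v_1)-C\sqrt\e>u^*$, in contradiction with \eqref{ext}. Hence $V:=\sup|v-v^*|\le C\sqrt\e$.

Suppose that $V>0$. We may assume $|v(0,0)-v^*|=V$. Lemma \ref{slave}, with $\sigma=0$ and $v_1=v^*\mp V$, gives $|u-u^*|\le CV$, and so $|vg(u)|\le CV$. Lemma \ref{slow}, applied to $v-v^*$, now gives $|v-v(0,0)|\le C\sqrt\e\,VH$. By Lemma \ref{slave} again,
\[
|u(0,0)-U(v(0,0))|\le C\sqrt\e\,V.
\]
Since $U'<0$ on $J$, the numbers $u(0,0)-u^*$ and $v(0,0)-v^*$ have strictly opposite signs when $\e$ is small. This contradicts \eqref{ext}. Therefore $v\equiv v^*$, and then $u\equiv u^*$.
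\end{proof}

\begin{proof}[Proof of Proposition \ref{P0}]
At wave number $\xi$, the linearization at $(u^*,v^*)$ has the matrix
\[
\begin{pmatrix}\partial_uf-d|\xi|^2&\partial_vf\\ \e v^*g'(u^*)&-|\xi|^2\end{pmatrix},
\]
whose trace is negative and whose determinant is positive.

A positive solution of \eqref{ode} is bounded by Proposition \ref{PDGM}, and eventually $v\le v^*+\eta_0$ by Lemma \ref{upper}. From then on, the inequality $u\ge\alpha$ is preserved. It does hold at some later time: otherwise $v\to0$, so that $F(u,v)$ is eventually bounded below by a positive constant, which is absurd. Next, Lemma \ref{slave}$(ii)$ with $\sigma=C\e$ shows that, at large times, $v\le v^*-\eta_0$ implies $u>u^*$ and thus $v'>0$. Hence $\inf v>0$, and Lemma \ref{liou} applies to every limit of time translates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $W_0=\min_{[0,\alpha]}W>0$. Choose $\beta\in(\alpha,u^*)$ with $W(\beta)<W_0/2$. Then choose $\eta\in(0,\eta_0)$ so small that $U(v^*+\eta)>\beta$ and $|f(\cdot,v^*+\eta)-f(\cdot,v^*)|<W_0/2$ on $[0,1]$. The function $k=f(\cdot,v^*+\eta)$ is positive on $[\alpha,\beta]$, and
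\[
\int_s^\beta k>W(s)-W(\beta)-W_0/2>0\quad\text{for }0\le s\le\alpha.
\]
Lemma \ref{AW} provides a speed $\bar c$, a profile $q$ and numbers $b_0,\rho_0$, all independent of $\e$. Take $\e$ so small that $C_1\sqrt\e<\eta$ and $c^{**}<\min\{c^*,\bar c\}$.

Consider any admissible data. By Lemma \ref{upper} and Proposition \ref{PDGM}, there are $t_0$ and $x_0$ such that $v\le v^*+\eta$ for $t\ge t_0$, and $u(t_0,x)\ge\beta$ for $|x-x_0|\le\rho_0+b_0$. Comparison in the equation for $u$ gives
\[
u(t,x)\ge\beta\quad\text{for }t\ge t_0,\ |x-x_0|\le\bar c\,(t-t_0).
\]
Now let $t_n\to\infty$ and $|x_n|\le ct_n$, with $c<c^{**}$. Every limit of $(u,v)(t_n+\cdot,x_n+\cdot)$ is a bounded entire solution with $u\ge\beta$, and with $\inf v>0$ by Proposition \ref{PDGM}. By Lemma \ref{liou} it equals $(u^*,v^*)$. This proves \eqref{stab}.
\end{proof}

\section{Estimates away from a localized defect}\label{S5}

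For the rest of the paper we set
\[
\rho=\e^{-1},\qquad L=\e^{-1/8},\qquad \chi_j(x)=\min\{1,(j+1-|x|/\rho)^+\}.
\]
Thus $\chi_j=1$ on $B_{j\rho}$ and $\chi_j=0$ outside $B_{(j+1)\rho}$. The following proposition assumes nothing about $u$ inside the balls $D_t$.

\begin{proposition}\label{shield}
There are $c_0,c_1>0$, and for each $C_0\ge1$ there are $C,\e_0>0$, such that the following holds for $\e<\e_0$ and $1\le K\le\e^{-1/4}$. Let $D_t$, $0\le t\le T$, be open balls whose radii are continuous in $t$ and at most $K$, and whose centres satisfy $|X(0)|\le1$ and $|X(t)-X(s)|\le c_1\sqrt\e\,|t-s|$. Let the data be admissible, with
\begin{equation}\label{prep}
\begin{gathered}
v_0(x)\le\min\big\{v^*+\sqrt\e,\ e^{-\sqrt\e(|x|-6\rho)}\big\},\qquad |v_0(x)-v_0(y)|\le\sqrt\e\,(1+|x-y|),\\
v_0\ge v^*-C_0\sqrt\e K\ \text{ in }B_{4\rho},\qquad u_0\ge\alpha\ \text{ in }B_{8\rho}\setminus D_0.
\end{gathered}
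\end{equation}
If $u(t,\cdot)\ge\alpha$ on $\partial D_t$ for all $t\in[0,T]$, then for these $t$:
\begin{itemize}
\item[$(i)$] $v\le v^*+C\sqrt\e$ in $\R^N$;
\item[$(ii)$] $u\ge\alpha$ in $B_{7\rho+c_0t}\setminus D_t$;
\item[$(iii)$] $v\ge v^*-C\sqrt\e\,(K+L)$ in $\Omega_t:=B_{\rho+c_1\sqrt\e\,t}$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: proof of $(i)$.} As long as $v\le v^*+1$, Lemma \ref{slow} gives
\begin{equation}\label{mod}
|v(t,x)-v(s,y)|\le C\sqrt\e\,(1+|x-y|+|t-s|).
\end{equation}
Let $v_1=v^*+C_3\sqrt\e$ with $C_3$ large. For $t\le L$ we have $v\le(v^*+\sqrt\e)e^{\e g(1)L}\le v_1$. For $t\ge L$, Lemma \ref{slave}$(i)$ shows that $u<u^*$, and hence $\partial_tv\le\Delta v$, wherever $v\ge v_1$. By the maximum principle, $v\le v_1$. Thus $\sup_xv$ never reaches $v^*+1$, and both $(i)$ and \eqref{mod} hold on $[0,T]$.

\medskip\noindent\textbf{Step 2: proof of $(ii)$.} Fix $\eta_1>0$ with $F(\cdot,\eta_1)>0$ on $[0,\alpha]$. Lemma \ref{AW}, with $k=f(\cdot,\eta_1)$ and $\beta=\alpha$, gives a speed $c_0$ and a profile $q$. For each unit vector $\mathbf e$, the function $\exp(-\sqrt\e(x\cdot\mathbf e-6\rho)+(1+g(1))\e t)$ is a super-solution of the equation for $v$. Hence, for small $\e$,
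\[
v\le e^{-1/\sqrt\e}\le\eta_1\quad\text{where }|x|\ge7\rho+c_0t.
\]
Also $f(\alpha,v)>0$ everywhere, by $(i)$. Therefore $q(|x|-7\rho-c_0t)$ is a sub-solution of the equation for $u$. It lies below $u$ on $\partial D_t$, and outside $D_0$ at time $0$. This proves $(ii)$.

\medskip\noindent\textbf{Step 3: proof of $(iii)$.} By \eqref{prep} and \eqref{mod},
\begin{equation}\label{early}
v\ge v^*-C\sqrt\e\,(K+L)\quad\text{in }B_{4\rho}\text{ for }t\le L.
\end{equation}
Let now $t\ge L$, and let $E_t\subset\Omega_t$ be the closed ball of centre $X(t)$ and radius $K+2L$. If $|x|\le6\rho+c_0t$ and $x\notin E_t$, then $u\ge\alpha$ in $Q_L(t,x)$. Apply Lemma \ref{slave}$(ii)$ with $v_1=\max\{v(t,x),v^*-\eta_0\}$. Using $(i)$, $U'<0$ and $g'(u^*)>0$, we get $g(u)\ge\kappa_1(v^\flat-v)$ at $(t,x)$, where $v^\flat=v^*-C\sqrt\e$ and $\kappa_1>0$ depends only on $F$ and $g$. Thus
\begin{equation}\label{kpp}
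\partial_tv\ge\Delta v+\e\kappa_1v(v^\flat-v)-C\e\mathbf 1_{E_t}\quad\text{for }t\ge L,\ |x|\le6\rho+c_0t.
\end{equation}

Let $c_1$ and $\tilde q$ be given by Lemma \ref{AW} with $D=1$, $k(z)=\kappa_1z(3v^*/4-z)$ and $\beta=v^*/2$. Put $R(t)=2\rho+c_1\sqrt\e\,(t-L)$. Let $T'\le T$ be the largest time such that $v\ge v^*/2$ on $E_t$ for $L\le t\le T'$. Comparing $v$ with $\tilde q(\sqrt\e(|x|-R(t)))$ in $B_{6\rho+c_0t}\setminus E_t$, we obtain $v\ge v^*/2$ in $B_{R(t)}$ for these times. In that ball, $y=v^\flat-v$ therefore satisfies
\[
\partial_ty-\Delta y+\e\kappa_2y\le C\e\mathbf 1_{E_t}\quad\text{where }y>0,\qquad\kappa_2=\kappa_1v^*/2.
\]
Choose $\lambda_1>0$ with $\lambda_1(c_1+\lambda_1+N)\le\kappa_2$. By \eqref{early} and the maximum principle,
\[
y\le C\sqrt\e\,(K+L)+v^*e^{\lambda_1(\langle\sqrt\e x\rangle-\sqrt\e R(t))}+C\e\int_L^te^{-\e\kappa_2(t-s)}e^{(t-s)\Delta}\mathbf 1_{E_s}\,ds.
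\]
On $\Omega_t$, the second term is at most $Ce^{-\lambda_1/\sqrt\e}$. Since $E_s$ lies in a slab of width $2(K+2L)$, we have $e^{\tau\Delta}\mathbf 1_{E_s}\le C(K+L)\tau^{-1/2}$, so the third term is at most $C\sqrt\e\,(K+L)$. This proves $(iii)$ up to time $T'$. In particular $v>v^*/2$ on $E_{T'}$, and so $T'=T$.
\end{proof}

\section{Failure of convergence beyond the Maxwell threshold}\label{S6}

We prove Theorem \ref{T2} by constructing a threshold solution. Such solutions are well known for scalar equations \cite{Z,DM}, where the comparison principle is available. Here the main task is to keep the defect confined for all time.

\subsection{First step: The limiting equation}

When $v\equiv v^*$, the prey deficit $w=u^*-u$ solves
\begin{equation}\label{scal}
\partial_tw=d\Delta w+k(w),\qquad k(w)=-f(u^*-w,v^*).
\end{equation}
Put $\theta=u^*-\alpha$ and $\zeta=u^*-s_0$. Then $k(0)=0$, $k'\le-\kappa$ on $[0,\theta]$, and $\int_0^wk=-W(u^*-w)$. Since $W'(0)=0$, the hypothesis of Theorem \ref{T2} gives $s_0>0$ and
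\[
\int_0^wk<0\ \text{ for }0<w<\zeta,\qquad\int_0^\zeta k=0,\qquad k(\zeta)>0.
\]
Hence the solution of $d\Psi''+k(\Psi)=0$ with $\Psi(0)=\zeta$, $\Psi'(0)=0$ is positive and decreases to $0$ on $[0,\infty)$. For each $\xi>0$, the function $\Psi_\xi(x)=\Psi(|x|-\xi)$ is a super-solution of \eqref{scal} in $\{|x|>\xi\}$. Fix $\theta<\zeta_-<\zeta<\zeta_+<u^*$ with $k>0$ on $[\zeta_-,\zeta_+]$.

\begin{lemma}\label{ign}
There is $R_0>0$ such that every solution $0\le w\le u^*$ of \eqref{scal} with $w(t_0,\cdot)\ge\zeta_-$ in $B_{R_0}$ satisfies $\liminf_{t\to\infty}w(t,x)\ge\zeta_+$ for all $x$.
\end{lemma}

\begin{proof}
Lemma \ref{AW} applies with $\beta=\zeta_+$. The solution of $w'=k(w)$ starting from $\zeta_-$ exceeds $\zeta_+$ at some time $t_1$. It is the locally uniform limit, as $R_0\to\infty$, of the solutions of \eqref{scal} with data $\zeta_-\mathbf 1_{B_{R_0}}$. For large $R_0$ we thus have $w(t_0+t_1,\cdot)\ge\zeta_+$ in $B_{\rho_0+b_0}$, and we conclude by comparison.
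\end{proof}

Fix $K>R_0+1$ so large that $\Psi(K-R_0-1)<\theta$. We shall use the following theorem of Pol\'a\v cik \cite{P}: \emph{if $k\in C^1$, $k(0)=0$ and $k'(0)<0$, then every positive bounded entire solution of \eqref{scal} which tends to $0$ as $|x|\to\infty$, uniformly in $t$, is radially symmetric and radially decreasing about a point that does not depend on $t$.}

\begin{lemma}\label{notouch}
Let $0\le w\le u^*$ be a radially symmetric solution of \eqref{scal} on $I\times\R^N$. Assume either that $I=\R$, or that $I=[0,\infty)$ and $w(0,\cdot)$ is continuous, radially nonincreasing and zero outside $B_{R_0+1}$. If $w\le\theta$ on $I\times\{|x|\ge K\}$, then $w<\theta$ on $I\times\partial B_K$.
\end{lemma}

\begin{proof}
Let $\xi\ge R_0+1$. At points with $|x|>\max\{\xi,K\}$ where $z=w-\Psi_\xi$ is positive, we have $\partial_tz-d\Delta z+\kappa z\le0$. The maximum principle gives:
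\begin{equation}\label{tail}
\text{if $w\le\Psi_\xi$ on $I\times\{|x|=\max\{\xi,K\}\}$, then also for all larger $|x|$.}
\end{equation}
In particular $w\le\Psi_K$ for $|x|\ge K$, so $w$ decays uniformly in time.

It follows that $w$ is radially nonincreasing. For $I=[0,\infty)$ this is inherited from the initial datum. For $I=\R$, either $w\equiv0$, or $w>0$ and Pol\'a\v cik's theorem applies, the centre being necessarily the origin. Lemma \ref{ign} and the bound $w\le\theta$ on $\partial B_K$ now imply
\begin{equation}\label{low}
w<\zeta_-\quad\text{on }I\times\{|x|\ge R_0\}.
\end{equation}

Let $\xi_*\in[R_0+1,K]$ be the least $\xi\ge R_0+1$ such that $w\le\Psi_\xi$ on $I\times\{|x|\ge\xi\}$, and suppose that $\xi_*>R_0+1$. The infimum of $\Psi_{\xi_*}-w$ over $I\times\{\xi_*\le|x|\le K\}$ is zero, since otherwise \eqref{low} and \eqref{tail} would allow us to decrease $\xi_*$. Replacing $w$ by a limit of time translates if necessary, we find a contact point $(\bar t,\bar x)$. We have $|\bar x|>\xi_*$ because $\Psi(0)>\zeta_-$. Also $\bar t$ is not the initial time, at which $w$ vanishes in this region. By the strong maximum principle, $w(\bar t,\cdot)=\Psi_{\xi_*}$ on the component of $\{|x|>\xi_*\}$ containing $\bar x$. This is incompatible with $w\le\zeta_-$. Hence $\xi_*=R_0+1$, and $w\le\Psi(K-R_0-1)<\theta$ on $I\times\partial B_K$.
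\end{proof}

\subsection{Second step: Shooting}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\varphi$ be continuous and radially nonincreasing, equal to $u^*$ in $B_{R_0}$ and to $0$ outside $B_{R_0+1}$. For $s\in[0,1]$, let $(u^s,v^s)$ be the radially symmetric solution of \eqref{sys} with the admissible data
\[
u_0=(u^*-s\varphi)\chi_8,\qquad v_0=v^*\chi_4.
\]
These satisfy \eqref{prep} with $D_t=B_K$ and $C_0=1$. Define
\begin{align*}
\mathcal A&=\big\{s:\ u^s>\alpha\text{ on }([0,t_0]\times\partial B_K)\cup(\{t_0\}\times\overline{B_K})\text{ for some }t_0\ge0\big\},\\
\mathcal B&=\big\{s:\ u^s<\alpha\text{ somewhere on }[0,\infty)\times\partial B_K\big\}.
\end{align*}
Both sets are open in $[0,1]$, and $0\in\mathcal A$.

They are disjoint. Indeed, let $s\in\mathcal A$, and suppose that there is a first time $t_1>t_0$ at which $u^s=\alpha$ somewhere in $\overline{B_K}$. Proposition \ref{shield} applies on $[0,t_1]$. It gives $u^s\ge\alpha$ on $[t_0,t_1]\times B_{7\rho}$, and $f(\alpha,v^s)>0$. This contradicts the equation for $u$ at the contact point.

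We claim that, for small $\e$,
\begin{equation}\label{claim}
1\in\mathcal B,\qquad\text{and}\qquad u^s>\alpha\text{ on }[0,\infty)\times\partial B_K\ \text{ for all }s\notin\mathcal B.
\end{equation}
Consider sequences $\e_n\to0$ and $s_n$, with $s_n$ outside the corresponding set $\mathcal B$, and let $(u_n,v_n)$ be the solutions. By Proposition \ref{shield}, $v_n\to v^*$ uniformly on $[0,\infty)\times B_{1/\e_n}$, and $u_n\ge\alpha$ for $K\le|x|\le1/\e_n$. Along a subsequence, $u^*-u_n$ therefore converges locally uniformly to a function $w$ as in Lemma \ref{notouch}, with $I=[0,\infty)$. If $s_n=1$ for all $n$, then $w(0,\cdot)=\varphi$, and the bound $w\le\theta$ on $\partial B_K$ contradicts Lemma \ref{ign}. This proves the first part of \eqref{claim}.

Suppose next that $u_n(t_n,\cdot)=\alpha$ on $\partial B_K$ for some $t_n$. If $t_n$ is bounded, the limit $w$ contradicts Lemma \ref{notouch}. If $t_n\to\infty$, we take instead a limit $w$ of $u^*-u_n(t_n+\cdot,\cdot)$. It is an entire radial solution of \eqref{scal}, and it is nonnegative because $f(\cdot,v^*)<0$ on $(u^*,1]$. It satisfies $w\le\theta$ for $|x|\ge K$, with equality on $\{0\}\times\partial B_K$. This again contradicts Lemma \ref{notouch}, and \eqref{claim} is proved.

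Since $[0,1]$ is connected, there is $s\notin\mathcal A\cup\mathcal B$. By \eqref{claim} and the definition of $\mathcal A$, we have $\min_{|x|\le K}u^s(t,x)\le\alpha$ for all $t\ge0$.
\end{proof}

\begin{remark}\label{other}
The proof that $\mathcal A\cap\mathcal B=\emptyset$ uses neither symmetry nor the sign of $W$. Together with Proposition \ref{shield}, it shows that $u\ge\alpha$ in $B_{7\rho+c_0t}$ for all admissible data supported in $\overline{B_{9\rho}}$ and close enough to $(u^*\chi_8,v^*\chi_4)$. These solutions stabilize, by the last paragraph of the proof of Theorem \ref{T1}.
\end{remark}

\section{Persistence of a gap}\label{S7}

We now prove Theorem \ref{T3}. The objects $\alpha,\eta_0,\kappa,U$ are those attached to $(F,g_0)$, so that $u_M=U(v_M)$ and $u^*=U(v_M+\delta)$. Decreasing $\kappa$, we fix $\theta_0>0$ such that $F\le-\kappa$ for $u\le\theta_0$ and $|v-v_M|\le\theta_0$. Set
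\[
\mu=-v^*g'(u^*)U'(v^*),\qquad \nu=-v^*g(0),\qquad h_0=\frac{2\delta\sqrt\mu}{\nu\sqrt\e}.
\]
The numbers $\mu$ and $\nu$ have positive limits as $\delta\to0$, and $h_0$ will be the approximate width of the gap. For small $\e$, the assumption on $\delta$ gives
\begin{equation}\label{orders}
C^{-1}\e^{-9/50}\le h_0\le C\e^{-1/5},\qquad L=o(h_0),\qquad\delta h_0\le1,\qquad\e\le\delta^2\le\sqrt\e.
\end{equation}

By \eqref{bal}, there is an increasing solution of
\[
d\Phi''+f(\Phi,v_M)=0,\qquad\Phi(-\infty)=0,\quad\Phi(+\infty)=u_M,
\]
which approaches its limits exponentially, together with its derivatives. Let $\mathcal L=d\partial_z^2+\partial_uf(\Phi,v_M)$, so that $\mathcal L\Phi'=0$. Let $\Pi w=w-\Phi'\int w\Phi'\big/\int\Phi'^2$. The linear stability of bistable fronts \cite[Section 5.4]{H} states that, for bounded uniformly continuous $w$,
\begin{equation}\label{semi}
\|e^{t\mathcal L}\Pi w\|_\infty\le Ce^{-t/C}\|w\|_\infty,\qquad t\ge0.
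\end{equation}

The open set in Theorem \ref{T3} consists of the admissible data supported in $[-9\rho,9\rho]$ whose uniform distance to
\[
\Big(\Phi(|x|-h_0/2)\,\chi_8(x),\ \ \big(v^*-\delta e^{-\sqrt{\e\mu}\,|x|}\big)\chi_4(x)\Big)
\]
is less than $e^{-3/\sqrt\e}$. Fix such data.

We locate the edges $\ell_-<\ell_+$ of the gap by orthogonality conditions, as in \cite{CP}. Let $\phi$ be a smooth cut-off function with bounded derivatives, equal to $1$ on $[-4L,4L]$ and supported in $[-5L,5L]$. Put $\psi=\phi\Phi'$ and require that
\begin{equation}\label{orth}
\int w_\pm(t,z)\psi(z)\,dz=0,\qquad w_\pm(t,z):=u(t,\ell_\pm(t)\pm z)-\Phi(z).
\end{equation}
By the implicit function theorem, \eqref{orth} has solutions with $\ell_\pm(0)=\pm h_0/2+O(\e)$. They can be continued as $C^1$ functions as long as $w_\pm$ stays small on $[-5L,5L]$. Write $h=\ell_+-\ell_-$ and $X=(\ell_++\ell_-)/2$.

The functions $w_\pm$ solve
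\begin{equation}\label{weq}
\partial_tw_\pm=\mathcal Lw_\pm\pm\ell_\pm'\,(\Phi'+\partial_zw_\pm)+R_\pm,
\end{equation}
where, with $v$ evaluated at $(t,\ell_\pm\pm z)$,
\[
R_\pm=\partial_vf(\Phi,v_M)(v-v_M)+O\big(w_\pm^2+(v-v_M)^2\big).
\]
Testing \eqref{weq} against $\psi$ gives
\begin{equation}\label{speed0}
\pm\ell_\pm'\Big(\int\Phi'\psi-\int w_\pm\psi'\Big)=-\int R_\pm\psi+O(e^{-L/C}).
\end{equation}

Let $T^*$ be the supremum of the times $T$ such that $\ell_\pm$ exist on $[0,T]$ and satisfy there
\begin{equation}\label{boot}
|w_\pm|\le\delta^{1/2}\ \text{ for }|z|\le6L,\qquad|h-h_0|\le h_0/2,\qquad|X'|\le\e^{11/20}.
\end{equation}
At $t=0$ we have $w_\pm=O(\e)$ for $|z|\le6L$, and $v_0-v_M=O(\delta^2)$ for $|x|\le h_0$. Hence $\ell_\pm'(0)=O(\delta^2)$, and $T^*>0$. We shall improve each inequality in \eqref{boot}, with constants independent of $T<T^*$.

\subsection{First step: Motion of the edges}

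Proposition \ref{shield} applies on $[0,T]$ with $D_t=(\ell_--L,\ell_++L)$ and $K=h_0$. It gives \eqref{mod} and
\begin{equation}\label{crude}
|v-v^*|\le C\delta\ \text{ in }\Omega_t,\qquad u\ge\alpha\ \text{ in }B_{7\rho+c_0t}\setminus D_t.
\end{equation}

\begin{lemma}\label{edge}
On $[0,T]$ one has $u\le C\e$ in $[\ell_-+3L,\ell_+-3L]$, and $|w_\pm|\le C\delta$ for $|z|\le6L$. Moreover,
\begin{equation}\label{speed}
\pm\ell_\pm'=\int\omega(z)\big(v(t,\ell_\pm\pm z)-v_M\big)dz+O(\delta^2),\qquad\omega=-\frac{\partial_vf(\Phi,v_M)\,\psi}{\int\Phi'\psi}\ge0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{boot} and \eqref{crude}, $R_\pm=O(\delta)$ for $|z|\le6L$. Thus \eqref{speed0} gives $|\ell_\pm'|\le C\delta$.

In $[\ell_-+L,\ell_+-L]$ the constant $\theta_0$ is a super-solution, and it dominates $u$ initially and at the endpoints. Hence $u\le\theta_0$ and $\partial_tu-d\partial_x^2u+\kappa u\le0$ there. Lemma \ref{damp} with $\sigma=0$ gives $u\le C\e$ in $[\ell_-+3L,\ell_+-3L]$.

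In $\Omega_t\setminus D_t$, \eqref{branch} and \eqref{crude} give $f(u,v)=-A(u,v_M)(u-u_M)+O(\delta)$. Lemma \ref{damp}, applied to $u-u_M$ and to $u_M-u$, gives $|u-u_M|\le C\delta$ at the points $\ell_\pm\pm z$ with $3L\le z\le6L$. We have shown that $|w_\pm|\le C\delta$ for $3L\le|z|\le6L$. Interior estimates for \eqref{weq} then give $|\partial_zw_\pm|\le C\delta(1+t^{-1/2})$ for $4L\le|z|\le5L$. We also have $|\partial_zw_\pm|\le C(1+t^{-1/2})$ everywhere.

Consequently,
\[
\|(\partial_t-\mathcal L)(\phi w_\pm)\|_\infty\le C\delta(1+t^{-1/2}).
\]
By \eqref{orth}, $\phi w_\pm=\Pi(\phi w_\pm)$. Since $\Pi$ commutes with $\mathcal L$, Duhamel's formula and \eqref{semi} give $\|\phi w_\pm\|_\infty\le C\delta$. Inserting this bound in \eqref{speed0} yields \eqref{speed}.
\end{proof}

We put $\gamma=\int\omega$, which has a positive limit as $\e\to0$.

\subsection{Second step: The predator density in the gap}

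Let
\[
\Gamma(\tau,x)=(4\pi\tau)^{-1/2}e^{-\e\mu\tau-x^2/(4\tau)}.
\]
The value of $h_0$ was chosen so that
\begin{equation}\label{green}
\e\nu h_0\int_0^\infty\Gamma(\tau,x)\,d\tau=\delta e^{-\sqrt{\e\mu}\,|x|}.
\end{equation}

\begin{lemma}\label{pred}
On $[0,T]$ one has $|X'|\le C\delta^2|\ln\e|$ and
\begin{equation}\label{volt}
h'(t)=-2\gamma\nu\e\int_0^t\Gamma(\tau,0)\big(h(t-\tau)-h_0\big)d\tau+O\big(\sqrt\e\,|\ln\e|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $p=v-v^*$ solves
\[
\partial_tp-\partial_x^2p+\e\mu p=-\e\nu\mathbf 1_{(\ell_-,\ell_+)}+\e S,\qquad S=vg(u)+\mu p+\nu\mathbf 1_{(\ell_-,\ell_+)},
\]
and $|S|\le C$. In $I_t=[\ell_--3L,\ell_++3L]$, Lemma \ref{edge} and \eqref{crude} give
\[
|S|\le C\big(\delta+e^{-|x-\ell_+|/C}+e^{-|x-\ell_-|/C}\big).
\]
In $\Omega_t\setminus I_t$, Lemma \ref{slave} with $v_1=v(t,x)$ and $\sigma=C\sqrt\e$ gives $|u-U(v)|\le C(\sqrt\e+e^{-\lambda t})$, while $vg(U(v))=-\mu p+O(\delta^2)$. In view of \eqref{orders},
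\begin{equation}\label{S}
\int_{I_t}|S|\,dx\le C,\qquad|S|\le C(\sqrt\e+e^{-\lambda t})\ \text{ in }\Omega_t\setminus I_t.
\end{equation}

For $s\ge0$, let $m_s$ be Lebesgue measure on $(\ell_-(s),\ell_+(s))$. For $s<0$, let $m_s$ be the mass $h_0$ placed at the origin. By Duhamel's formula and \eqref{green}, $p=p_0+p_1+p_2+p_3$, where
\[
p_0(t,x)=-\e\nu\int_{-\infty}^t\int\Gamma(t-s,x-y)\,m_s(dy)\,ds.
\]
The terms $p_1$ and $p_2$ come from the source $\e S$ restricted to $I_s$ and to $\Omega_s\setminus I_s$, respectively. The term $p_3$ comes from $\e S$ outside $\Omega_s$ and from the initial discrepancy $p(0,x)+\delta e^{-\sqrt{\e\mu}|x|}$. We estimate these terms for $|x-X(t)|\le h_0$.

\medskip\noindent\emph{The remainders.} The initial discrepancy is bounded, and is at most $\e$ in $\Omega_0$. If $t-s\le\e^{-5/4}$, the distance from $x$ to $\R\setminus\Omega_s$ is at least $\rho/2$, and the mass of $\Gamma(t-s,\cdot)$ beyond this distance is at most $C\exp(-\e^{-3/4}/16)$. Larger values of $t-s$ contribute at most $C\exp(-\mu\e^{-1/4})$. Hence $|p_3|\le C\e$. From \eqref{S} we get
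\[
|p_1|\le C\e\int_0^\infty\Gamma(\tau,0)\,d\tau\le C\sqrt\e,\qquad|p_2|\le C\sqrt\e,\qquad|\partial_xp_2|\le C\e.
\]

\medskip\noindent\emph{The variation of $v$ across the gap.} For $s\ge0$, the source of $p_0+p_1$ is bounded by $C\e$ and supported in an interval of length at most $2h_0$. By \eqref{green}, the part of $p_0$ coming from $s<0$ has Lipschitz constant at most $\delta\sqrt{\e\mu}\le C\e h_0$. Thus
\[
|\partial_x(p_0+p_1)|\le C\e h_0+C\e\int_0^\infty e^{-\e\mu\tau}\min\{\tau^{-1/2},h_0/\tau\}\,d\tau\le C\e h_0|\ln\e|.
\]
Since $\e h_0^2\le C\delta^2$, it follows that $|v(t,x)-v(t,X(t))|\le C\delta^2|\ln\e|$. Now \eqref{speed} gives
\begin{equation}\label{Xh}
|X'|\le\sigma_0:=C\delta^2|\ln\e|,\qquad h'=2\gamma\big(\delta+p(t,X(t))\big)+O(\delta^2|\ln\e|).
\end{equation}

\medskip\noindent\emph{The main term.} If $y$ lies in the support of $m_{t-\tau}$, then $|X(t)-y|\le h_0+\sigma_0\tau$. Replacing $\Gamma(\tau,X(t)-y)$ by $\Gamma(\tau,0)$ in $p_0(t,X(t))$ therefore causes an error of at most
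\begin{align*}
C\e h_0\int_0^\infty\Gamma(\tau,0)\big(\min\{1,h_0^2/\tau\}+\sigma_0^2\tau\big)d\tau
&\le C\e h_0\big(h_0+\sigma_0^2\e^{-3/2}\big)\\
&\le C\big(\delta^2+\delta^5\e^{-1}|\ln\e|^2\big).
\end{align*}
As $\delta\le\e^{3/10}$, this is $O(\sqrt\e\,|\ln\e|^2)$. Using \eqref{green} at $x=0$, we conclude that
\[
\delta+p(t,X(t))=-\e\nu\int_0^t\Gamma(\tau,0)\big(h(t-\tau)-h_0\big)d\tau+O\big(\sqrt\e\,|\ln\e|^2\big).
\]
Together with \eqref{Xh}, this is \eqref{volt}.
\end{proof}

\subsection{Third step: Stability of the width}

\begin{lemma}\label{res}
There are absolute constants $\eta_*,C>0$ such that, if $0<\eta\le\eta_*$ and $P\in C^1([0,T])$ satisfies
\[
P'(t)+\int_0^t\frac{e^{-\eta\tau}}{\sqrt{\pi\tau}}\,P(t-\tau)\,d\tau=E(t),
\]
then $\sup|P|\le C(|P(0)|+\sup|E|)$.
\end{lemma}

\begin{proof}
We have $P=P(0)r+r*E$, where the resolvent $r$ has Laplace transform
\[
\frac1{s+(s+\eta)^{-1/2}}=\frac{\sqrt z}{(z-\eta)\sqrt z+1},\qquad z=s+\eta.
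\]
The poles in $\mathbb C\setminus(-\infty,0]$ are the squares of those roots of $y^3-\eta y+1$ that have positive real part. For small $\eta$ there are two such poles $z_\pm$. They are simple and close to $e^{\pm2\pi i/3}$, with residues $a_\pm$ close to $2/3$. Deforming the inversion contour onto the negative real axis gives
\[
e^{\eta t}r(t)=a_+e^{z_+t}+a_-e^{z_-t}-\frac1\pi\int_0^\infty\frac{e^{-\xi t}\sqrt\xi}{1+\xi(\xi+\eta)^2}\,d\xi.
\]
Since $\operatorname{Re}z_\pm\le-1/4$ and $\int_0^\infty\xi^{\pm1/2}(1+\xi^3)^{-1}d\xi<\infty$, the function $r$ is bounded in $L^1\cap L^\infty(0,\infty)$, uniformly in $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\Lambda=(\gamma\nu\e)^{2/3}$. In the time variable $\Lambda t$, equation \eqref{volt} for $P=h-h_0$ has the form of Lemma \ref{res}, with
\[
\eta=\e\mu/\Lambda=O(\e^{1/3}),\qquad|E|\le C\Lambda^{-1}\sqrt\e\,|\ln\e|^2,\qquad P(0)=O(\e).
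\]
Hence $|h-h_0|\le C\e^{-1/6}|\ln\e|^2$ on $[0,T]$. This is $o(h_0)$ by \eqref{orders}, because $1/6<9/50$. Lemmas \ref{edge} and \ref{pred} give $|w_\pm|=o(\delta^{1/2})$ for $|z|\le6L$, and $|X'|=o(\e^{11/20})$. For small $\e$, each bound in \eqref{boot} is thus improved by a factor of two, uniformly in $T<T^*$. Therefore $T^*=\infty$.

It follows that $|X(t)|\le1+\e^{11/20}t$ for all $t\ge0$. By Lemma \ref{edge}, $u(t,x)\le C\e$ whenever $|x-X(t)|\le h_0/8$.
\end{proof}

\section{Application to the Rosenzweig--MacArthur system}\label{S8}

In \eqref{RM} we fix $m>0$ and $0<b<1$, and we use $u^*=ab/(m-a)$ as a parameter in place of $a$.

\begin{corollary}
The equation
\[
\int_0^{u_M}\frac{s\,(u_M-s)(s+u_M+b-1)}{b+s}\,ds=0
\]
has a unique root $u_M\in(0,1)$, and $\frac23(1-b)<u_M<\frac34(1-b)$. For every $d>0$ and $N\ge1$, the following holds for \eqref{RM}.
\begin{itemize}
\item[$(i)$] If $u_M<u^*<1$ and $\e$ is small, every solution with admissible data stabilizes.
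\item[$(ii)$] If $\frac12(1-b)<u^*<u_M$ and $\e$ is small, some solution with admissible data does not stabilize.
\item[$(iii)$] Condition \eqref{bal} holds at $u^*=u_M$. Hence, for $N=1$ and each small $\e$, there is an open interval of values $u^*<u_M$ for which stabilization fails on an open set of data.
\end{itemize}
\end{corollary}

\begin{proof}
Assumption \ref{A1} clearly holds. Since $mv^*=(1-u^*)(b+u^*)$, we have
\[
F(s,v^*)=\frac{(u^*-s)(s-u_-)}{b+s},\qquad u_-=1-b-u^*.
\]
So Assumption \ref{A2} is equivalent to $u_-<u^*$, that is, to $u^*>(1-b)/2$. If $u_-\le0$, then \eqref{M} holds. If $0<u_-<u^*$, then $W'>0$ on $(0,u_-)$ and $W'<0$ on $(u_-,u^*)$. In this case the hypothesis of Theorem \ref{T1}, \ref{T2} or \ref{T3} is satisfied according as $W(0)$ is positive, negative or zero.

For any $u^*\in(0,1)$, the number $W(0)$ has the sign of $\bar s-u_-$, where $\bar s$ is the mean of $s\in[0,u^*]$ for the weight $s(u^*-s)/(b+s)$. This mean increases with $u^*$, because $(u_2-s)/(u_1-s)$ increases with $s\in[0,u_1)$ when $u_1<u_2$. Hence $\bar s-u_-$ is strictly increasing in $u^*$. Comparison with the weights $u^*-s$ and $s(u^*-s)$ gives $u^*/3<\bar s<u^*/2$. Therefore $\bar s-u_-$ is negative at $u^*=\frac23(1-b)$ and positive at $u^*=\frac34(1-b)$, which proves the corollary.
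\end{proof}

\end{document}
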